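# A short proof of the domination formula for triple Schubert coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Samuel's domination formula is a positive rule for the coefficient of $\mathfrak S_w(x;y)$ in $\mathfrak S_u(x;y)\mathfrak S_v(x;z)$ when $u$ dominates $w$. Its known proof combines a subword analysis of skew divided differences with a separately proved Pieri rule for double Schubert polynomials. We give a short proof of the full formula from the basic properties of ordinary divided differences. One telescoping identity replaces the subword analysis. We also prove the required Pieri rule, by applying Monk's rule in an order in which no negative term appears.

## 1. The theorem and what is new

Permutations in $S_\infty=\bigcup_n S_n$ are written in one-line notation, and $\ell$ counts inversions. Right multiplication by the transposition $\tau_{ab}$ exchanges the entries in positions $a$ and $b$. Put $s_r=\tau_{r,r+1}$. We write $v/d=vd^{-1}$ when $\ell(vd^{-1})=\ell(v)-\ell(d)$. Otherwise $v/d$ is undefined, and any term containing it is zero.

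The triple Schubert coefficients are defined by
$$\mathfrak S_u(x;y)\,\mathfrak S_v(x;z)=\sum_w c_{u,v}^w(y;z)\,\mathfrak S_w(x;y).$$

**Domination.** Let $\phi w$ be obtained from $w$ by deleting the entry $1$ and lowering the other entries by one. Given $u$ and $w$, let $i_k$ and $j_k$ be the positions of the entry $1$ in $\phi^{k-1}u$ and $\phi^{k-1}w$, respectively. We say that $u$ *dominates* $w$ if, for every $k\ge1$, the permutation $\phi^{k-1}u$ has no descent $r$ with $i_k\le r<j_k$.

The number $i_k-1$ counts the entries of $u$ that exceed $k$ and lie to its left. So in the dual-code notation of [S1], we have $i_k=\mathfrak c^*_k(u)+1$, $j_k=\mathfrak c^*_k(w)+1$ and $\phi^k=\phi_k$.

A dominant, that is, $132$-avoiding, permutation dominates every $w$: its entries after the $1$ increase, and $\phi$ preserves $132$-avoidance.

**Pieri chains.** Write $U\overset{i}{\Rightarrow}W$ if
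$$W=U\tau_{a_1b_1}\cdots\tau_{a_pb_p}\qquad(p\ge0),$$
where $a_r\le i<b_r$, the $b_r$ are distinct, and each successive factor raises the length by exactly one.

For $v'\in S_n$ and $n\ge i$, let $\varphi_{i,n}(v')\in S_{n+1}$ be obtained from $v'$ by inserting $n+1$ in position $i$. Write $v\overset{i}{\searrow}v'$ if $v\overset{i}{\Rightarrow}\varphi_{i,n}(v')$ for all large $n$, and put
$$Q_i(v',v)=\{v(b): b>i,\ v(b)=v'(b-1)\}.$$

**Theorem** (Samuel [S1, Theorem 1.1]). *Let $u,v,w\in S_\infty$, and suppose that $u$ dominates $w$. Then $c_{u,v}^w(y;z)=0$ unless $i_k\le j_k$ for all $k$. If these inequalities hold, let $m\ge0$ be minimal with $\phi^mu=1$, and put $d_k=s_{i_k}s_{i_k+1}\cdots s_{j_k-1}$. Then*
$$c_{u,v}^w(y;z)=\sum_{v_1,\dots,v_m}\Bigl(\prod_{k=1}^m\ \prod_{q\in A_k}(y_k-z_q)\Bigr)\,\mathfrak S_{v_m/\phi^mw}(y_{m+1},y_{m+2},\dots;z).$$
*Here $v_0=v$, the sum is over sequences satisfying $v_{k-1}/d_k\overset{i_k}{\searrow}v_k$ for $1\le k\le m$, and $A_k=Q_{i_k}(v_k,\,v_{k-1}/d_k)$.*

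### Previous work

Gao and Xiong [GX] proved geometrically that every $c_{u,v}^w(y;z)$ is a polynomial with nonnegative coefficients in the differences $y_a-z_b$, as conjectured in [S2]. Their proof does not give a formula.

The only earlier proof of the theorem that I know is Samuel's. It has three parts.

1. It factors a skew divided difference operator. This uses Macdonald's subword formula, a normal form for permutations, and a lemma on subwords of that normal form, proved with Bruhat order on cosets and the exchange property [S1, §1.4].
2. It derives a rule for pulling one variable out of a double Schubert polynomial. This uses skew divided differences in the second alphabet, a factorization of the top Schubert polynomial, and a duality between two Pieri relations [S1, §1.2], [S3]. For ordinary Schubert polynomials the rule is due to Bergeron and Sottile [BS1, BS2].
3. For part 2, it quotes the double Pieri rule [S2, Theorem 7.1]. That rule has a substantial proof of its own, using cycle decompositions.

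Other proofs of Pieri rules for flag varieties use geometry [So, LRSY], the Fomin–Kirillov algebra [P], or a reduction from the equivariant to the ordinary case [FGX]. The equivariant rule is due to Robinson [R]. As noted in [FGX], the obstacle to simply iterating Monk's rule is cancellation.

For ordinary Schubert polynomials, Spink and Tewari [ST] compute the structure constants of their "well-aligned" pairs by composing divided differences and Bergeron–Sottile operators. They too import the Pieri rule to evaluate these operators.

### What is new

The contribution is the proof. We keep Samuel's outer induction, which deletes the entry $1$, and replace all three parts above.

- Parts 1 and 2 are handled by the two halves of a single telescoping identity, Lemma 1. We need no skew operators, normal forms, operators on the second alphabet, or second Pieri relation.
- Part 3 is proved directly, in Lemma 3. Once the tail of the *upper* permutation is sorted, Monk's rule can be iterated from right to left without producing a negative term. I have not seen this argument elsewhere.

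The statements of Lemmas 2–4 are known in equivalent forms [S1, S2, S3], but none is assumed. Insertion operators come from [BS1], with equivariant versions in [BGNST]. Describing Pieri chains by monotone labels goes back to [So]. The sorting step uses the mechanism of descent-cycling [K].

## 2. Standard facts

We work with polynomials in $x_1,x_2,\dots$ over $\mathbb Z[y,z,t]$. Permutations act on the $x$ variables only. Put $\partial_r=(x_r-x_{r+1})^{-1}(1-s_r)$. The Leibniz rule is
$$\partial_r(fg)=(\partial_rf)\,g+(s_rf)\,\partial_rg.$$
In particular, $\partial_r$ commutes with multiplication by any polynomial symmetric in $x_r,x_{r+1}$.

We use only the following textbook facts [M, Chapters II, IV and VI].

**(A)** The product $\partial_w=\partial_{r_1}\cdots\partial_{r_l}$ is independent of the reduced word $w=s_{r_1}\cdots s_{r_l}$. We have $\partial_u\partial_v=\partial_{uv}$ if $\ell(uv)=\ell(u)+\ell(v)$, and $\partial_u\partial_v=0$ otherwise.

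**(B)** We have $\partial_d\mathfrak S_v=\mathfrak S_{v/d}$. If $v\in S_N$, then $\mathfrak S_v$ involves no $x_r$ with $r\ge N$.

**(C)** The $\mathfrak S_w(x;y)$ form a basis over the coefficient ring, and $\mathfrak S_w(y;y)=\delta_{w,1}$.

By (B) and (C), the coefficient of $\mathfrak S_w(x;y)$ in a polynomial $f$ is
$$[w;y]f:=(\partial_wf)\big|_{x=y}.$$

The Leibniz rule also gives the familiar operator form of **Monk's rule**:
$$\partial_U\bigl((t-x_b)f\bigr)=(t-x_{U(b)})\,\partial_Uf+\sum_{a<b}\partial_{U\tau_{ab}}f-\sum_{c>b}\partial_{U\tau_{bc}}f. \tag{1}$$
Both sums are restricted to permutations of length $\ell(U)-1$.

To recall why, move $h=t-x_b$ leftwards through a reduced word for $\partial_U$. This gives $(Uh)\partial_Uf$ and one further term for each omitted letter. The letters correspond to the inversions $a<c$ of $U$. Omitting the letter for $(a,c)$ leaves a word for $U\tau_{ac}$, with scalar factor $h_a-h_c$, where $h_r$ is the coefficient of $x_r$ in $h$. By (A), only the reduced words survive.

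## 3. A telescoping identity

Let $I_r$ be the ring homomorphism that inserts $t$ as the $r$th argument:
$$I_rf=f(x_1,\dots,x_{r-1},t,x_r,x_{r+1},\dots).$$
Put
$$L_i=\prod_{a<i}(x_a-t),\qquad R_{i,N}=\prod_{i<b\le N}(t-x_b).$$

**Lemma 1.** *For $1\le i\le N$ and every polynomial $f$,*
$$I_1\,\partial_1\cdots\partial_{i-1}(L_if)\;=\;I_if\;=\;I_N\,\partial_{N-1}\cdots\partial_i(R_{i,N}f).$$

*Proof.* Consider the operators
$$E_rf=\partial_r\bigl((x_r-t)f\bigr)=s_rf+(x_r-t)\,\partial_rf,$$
$$F_rf=\partial_r\bigl((t-x_{r+1})f\bigr)=s_rf+(t-x_{r+1})\,\partial_rf.$$
Since $I_r$ kills $x_r-t$ and $I_rs_r=I_{r+1}$, we have
$$I_rE_r=I_{r+1},\qquad I_{r+1}F_r=I_r.$$
A linear factor commutes with every divided difference that does not involve its variable. So the outer expressions in the lemma are $I_1E_1\cdots E_{i-1}f$ and $I_NF_{N-1}\cdots F_if$. Both telescope to $I_if$. ∎

## 4. Deleting the entry 1

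In this section we set $t=y_1$. Write $y'=(y_2,y_3,\dots)$.

**Lemma 2.** *Let $i=u^{-1}(1)$ and $j=w^{-1}(1)$, and let $f$ be any polynomial. If $j<i$, then $[w;y]\bigl(\mathfrak S_u(x;y)f\bigr)=0$. If $i\le j$ and $u(i)<\dots<u(j)$, then*
$$[w;y]\bigl(\mathfrak S_u(x;y)\,f\bigr)=[\phi w;y']\bigl(\mathfrak S_{\phi u}(x;y')\cdot I_i\partial_i\cdots\partial_{j-1}f\bigr).$$

*Proof.* Abbreviate $\mathfrak S_u=\mathfrak S_u(x;y)$. Put $P_r=I_1\partial_1\cdots\partial_{r-1}$, so that $P_r(L_rh)=I_rh$ for every $h$, by Lemma 1.

Moving the entry $1$ of $w$ to the front gives the length-additive factorization $w=(1\times\phi w)\,s_1\cdots s_{j-1}$. Here a reduced word for $1\times\phi w$ is obtained from one for $\phi w$ by raising all indices by one. Since $I_1\partial_{r+1}=\partial_rI_1$, we get $I_1\partial_w=\partial_{\phi w}P_j$. Setting $x=y'$ gives
$$[w;y]h=[\phi w;y']\,P_jh\qquad\text{for every }h. \tag{2}$$

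This holds for every $w$, and $w\mapsto(w^{-1}(1),\phi w)$ is a bijection from $S_\infty$ onto $\mathbb Z_{>0}\times S_\infty$. Taking $h=\mathfrak S_u$ therefore determines every Schubert coefficient of every $P_r\mathfrak S_u$:
$$P_r\mathfrak S_u=\delta_{r,i}\,\mathfrak S_{\phi u}(x;y').$$

Suppose that $r<i$ and $\mathfrak S_u=L_rg$. Then $I_rg=P_r\mathfrak S_u=0$, so $x_r-t$ divides $g$, and hence $L_{r+1}$ divides $\mathfrak S_u$. Starting from $L_1=1$, we obtain a polynomial $g$ with
$$\mathfrak S_u=L_ig,\qquad I_ig=P_i\mathfrak S_u=\mathfrak S_{\phi u}(x;y').$$

If $j<i$, then $P_j(\mathfrak S_uf)=I_j\bigl((L_i/L_j)\,gf\bigr)=0$, because $x_j-t$ divides $L_i/L_j$.

If $i\le j$ and $u(i)<\dots<u(j)$, then $\mathfrak S_u$ is symmetric in $x_i,\dots,x_j$ by (B). Hence
$$P_j(\mathfrak S_uf)=P_i\bigl(L_ig\cdot\partial_i\cdots\partial_{j-1}f\bigr)=\mathfrak S_{\phi u}(x;y')\cdot I_i\partial_i\cdots\partial_{j-1}f.$$
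In both cases, (2) finishes the proof. ∎

## 5. The Pieri rule without cancellation

In this section $t$ is again an indeterminate.

**Lemma 3.** *For $W\in S_N$, $1\le i\le N$ and every polynomial $f$,*
$$\partial_W(R_{i,N}f)=\sum_{U\overset{i}{\Rightarrow}W}\Bigl(\prod_{\substack{i<b\le N\\U(b)=W(b)}}(t-x_{W(b)})\Bigr)\,\partial_Uf.$$

*Proof.* A *sweep* of $W$ visits the positions $b\in\{i+1,\dots,N\}$ once each, in decreasing order of $W(b)$. At position $b$ it either does nothing, or exchanges the entry there with a larger entry in some position $a\le i$. Its *weight* $\mathrm{wt}$ is the product of $t-x_{W(b)}$ over the positions where it does nothing. For a sweep with result $U$, this is the product in the statement.

Every exchange lowers the length. So a sweep with $p$ exchanges and result $U$ satisfies $\ell(U)\le\ell(W)-p$. Call it *tight* if equality holds, that is, if each exchange lowers the length by exactly one. We first prove
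$$\partial_W(R_{i,N}f)=\sum_{\text{tight sweeps }W\to U}\mathrm{wt}\cdot\partial_Uf. \tag{3}$$

*Step 1: the case $W(i+1)<\dots<W(N)$.* Sweeps now visit $N,N-1,\dots,i+1$. Apply (1) to the factors of $R_{i,N}$ in this order. Inductively, when we reach position $b$, we have one term
$$\mathrm{wt}\cdot\partial_U\bigl((t-x_b)\cdots(t-x_{i+1})f\bigr)$$
for each tight partial sweep $W\to U$ through positions $N,\dots,b+1$.

The entries in positions $i+1,\dots,b$ are still those of $W$, and the entries in later positions have not decreased. Thus
$$U(a)<U(b)\ \text{ for } i<a<b,\qquad U(b)<U(c)\ \text{ for } c>b.$$
So the negative sum in (1) is empty, and the positive sum involves only $a\le i$. The terms of (1) are therefore exactly the tight ways of continuing the sweep at $b$, with the correct weights. This proves (3) in this case.

*Step 2: general $W$.* Write $W=W'\pi$, where $W'$ is increasing on positions $i+1,\dots,N$ and $\pi$ permutes only these positions. Then $\ell(W)=\ell(W')+\ell(\pi)$. Since $R_{i,N}$ is symmetric in $x_{i+1},\dots,x_N$, Step 1 gives
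$$\partial_W(R_{i,N}f)=\partial_{W'}(R_{i,N}\,\partial_\pi f)=\sum_{\text{tight sweeps }W'\to U}\mathrm{wt}\cdot\partial_U\partial_\pi f.$$

Relabelling positions by $\pi$ is a bijection from the sweeps $W'\to U$ to the sweeps $W\to U\pi$. It preserves the weight and the number $p$ of exchanges. Moreover,
$$\ell(U\pi)\le\ell(U)+\ell(\pi)\le\ell(W)-p.$$
The sweep of $W$ is tight exactly when both inequalities are equalities. The second is an equality exactly when the sweep of $W'$ is tight. By (A), $\partial_U\partial_\pi$ equals $\partial_{U\pi}$ when the first is an equality, and is zero otherwise. This proves (3).

*Step 3: tight sweeps correspond bijectively to the $U$ with $U\overset{i}{\Rightarrow}W$.* A tight sweep, read backwards, is a chain witnessing $U\overset{i}{\Rightarrow}W$.

Conversely, read any such chain downwards from $W$. Each step $\tau_{ab}$ undoes an inversion, so the chain stays in $S_N$. Since the $b$'s are distinct, the step replaces the entry in position $a$ by the smaller number $W(b)$. Hence steps with the same $a$ already occur in decreasing order of $W(b)$. Steps with different $a$ act on disjoint pairs of positions, so they can be interchanged without changing which entries they exchange. Sorting the steps by decreasing $W(b)$ therefore gives a sweep $W\to U$. It has $\ell(W)-\ell(U)$ exchanges, so it is tight.

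Finally, $U$ determines the sweep. The positions exchanged with a given $a\le i$ are the other elements of the cycle of $W^{-1}U$ through $a$. ∎

*Example.* Take $W=321$ and $i=1$. The four sweeps end at $321$, $231$, $132$ and $123$, and only the last is not tight. Thus
$$\partial_{321}\bigl((t-x_2)(t-x_3)f\bigr)=(t-x_1)(t-x_2)\,\partial_{321}f+(t-x_1)\,\partial_{231}f+\partial_{132}f.$$

The second half of Lemma 1 now converts Lemma 3 into a formula for $I_i$.

**Lemma 4.** *For $v\in S_\infty$ and $i\ge1$,*
$$I_i\,\mathfrak S_v(x;z)=\sum_{v\overset{i}{\searrow}v'}\Bigl(\prod_{q\in Q_i(v',v)}(t-z_q)\Bigr)\,\mathfrak S_{v'}(x;z).$$

*Proof.* Fix $v'\in S_\infty$ and any $n\ge i$ with $v,v'\in S_n$. Put $N=n+1$ and
$$W=\varphi_{i,n}(v')=v's_n\cdots s_i.$$
This factorization is length-additive, and $\partial_{v'}$ commutes with $I_N$. So Lemma 1 gives
$$\partial_{v'}I_i\,\mathfrak S_v(x;z)=I_N\,\partial_W\bigl(R_{i,N}\,\mathfrak S_v(x;z)\bigr).$$

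Expand the right side by Lemma 3. The term indexed by $U$ is $\mathfrak S_{v/U}(x;z)$ times factors $t-x_{W(b)}$ with $i<b\le N$. Here $v/U\in S_N$ and $W(b)=v'(b-1)<N$. So no $x_r$ with $r\ge N$ occurs, and $I_N$ acts trivially.

Now set $x=z$. By (C), only $U=v$ can contribute, and we obtain
$$[v';z]\,I_i\mathfrak S_v(x;z)=\begin{cases}\prod_{q\in Q_i(v',v)}(t-z_q)&\text{if }v\overset{i}{\Rightarrow}\varphi_{i,n}(v'),\\[2pt]0&\text{otherwise.}\end{cases}$$
(Positions $b>N$ contribute nothing to $Q_i(v',v)$, since there $v(b)=b$ and $v'(b-1)=b-1$.)

The left side does not depend on $n$, and the product is nonzero. Hence the condition does not depend on $n$ either, and it is equivalent to $v\overset{i}{\searrow}v'$. ∎

## 6. Proof of the theorem

We prove the vanishing statement and the formula together, by induction on the least $m$ with $\phi^mu=1$.

If $m=0$, then $u=1$ and $i_k=1\le j_k$ for all $k$. By (B),
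$$c_{1,v}^w(y;z)=[w;y]\,\mathfrak S_v(x;z)=\mathfrak S_{v/w}(y;z),$$
as required.

Let $m>0$, and apply Lemma 2 with $f=\mathfrak S_v(x;z)$. If $j_1<i_1$, the coefficient is zero. Otherwise, domination gives $u(i_1)<\dots<u(j_1)$, and (B) gives $\partial_{i_1}\cdots\partial_{j_1-1}f=\mathfrak S_{v/d_1}(x;z)$. Lemma 4 with $t=y_1$ then yields
$$c_{u,v}^w(y;z)=\sum_{v/d_1\overset{i_1}{\searrow}v_1}\Bigl(\prod_{q\in Q_{i_1}(v_1,\,v/d_1)}(y_1-z_q)\Bigr)\,c_{\phi u,\,v_1}^{\phi w}(y';z).$$

The permutation $\phi u$ dominates $\phi w$. The position sequences of this pair are $(i_2,i_3,\dots)$ and $(j_2,j_3,\dots)$, and its induction parameter is $m-1$. If $j_k<i_k$ for some $k\ge2$, every coefficient on the right vanishes by induction. Otherwise, substituting the induction hypothesis gives exactly the stated sum. ∎

## References

[BGNST] N. Bergeron, L. Gagnon, P. Nadeau, H. Spink and V. Tewari, *Equivariant quasisymmetry and noncrossing partitions*, arXiv:2504.15234.

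[BS1] N. Bergeron and F. Sottile, *Schubert polynomials, the Bruhat order, and the geometry of flag manifolds*, Duke Math. J. 95 (1998), 373–423.

[BS2] N. Bergeron and F. Sottile, *Skew Schubert functions and the Pieri formula for flag manifolds*, Trans. Amer. Math. Soc. 354 (2002), 651–673.

[FGX] N. J. Y. Fan, P. L. Guo and R. Xiong, *Pieri and Murnaghan–Nakayama type rules for Chern classes of Schubert cells*, arXiv:2211.06802.

[GX] Y. Gao and R. Xiong, *Positivity in triple Schubert calculus*, Sém. Lothar. Combin. 95B (2026), Art. 37.

[K] A. Knutson, *Descent-cycling in Schubert calculus*, Experiment. Math. 10 (2001), 345–353.

[LRSY] C. Li, V. Ravikumar, F. Sottile and M. Yang, *A geometric proof of an equivariant Pieri rule for flag manifolds*, Forum Math. 31 (2019), 779–783.

[M] I. G. Macdonald, *Notes on Schubert Polynomials*, Université du Québec à Montréal, 1991.

[P] A. Postnikov, *On a quantum version of Pieri's formula*, in Advances in Geometry, Progr. Math. 172, Birkhäuser, 1999, 371–383.

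[R] S. Robinson, *A Pieri-type formula for $H_T^*(SL_n(\mathbb C)/B)$*, J. Algebra 249 (2002), 38–58.

[S1] M. J. Samuel, *Dominant permutations, positive mixed-variable formulas, and product–splitting equivalence for (double) Schubert polynomials*, arXiv:2611.10953.

[S2] M. J. Samuel, *A Molev–Sagan type formula for double Schubert polynomials*, J. Pure Appl. Algebra 228 (2024), 107636.

[S3] M. J. Samuel, *The Schubert bialgebra*, arXiv:2610.22582.

[So] F. Sottile, *Pieri's rule for flag manifolds and Schubert polynomials*, Ann. Inst. Fourier 46 (1996), 89–110.

[ST] H. Spink and V. Tewari, *Richardson tableaux and Schubert positivity*, arXiv:2510.12391.
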